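\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\Cov}{\mathcal N}
\newcommand{\Ball}{\mathcal B}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title{Small product sets and the 1-bounded entropy\\ of higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a countable group and $L(\Gamma)$ its von Neumann algebra. The 1-bounded entropy $h(L(\Gamma))$ of Jung and Hayes counts, at the exponential scale $N^2$, the $N\times N$ matrix models of $\Gamma$ up to unitary conjugation. Hayes, Jekel and Kunnawalkam Elayavalli proved that property (T) forces $h<\infty$, and left open whether it forces $h\le0$. We prove that $h(L(\Gamma))\le 0$ for every lattice in a semisimple group of rank at least two, every cocompact lattice of a Euclidean building of dimension at least two, and every lattice in a product of two non-compact locally compact groups. These results come from an inequality valid in any tracial von Neumann algebra. For groups it gives $h(L(\Gamma))\le0$ whenever
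\[\inf_{E,F}\frac{|ESF|}{|E|\,|F|}=0\qquad\text{for every finite } S\subset\Gamma ,\]
where $E$ and $F$ range over non-empty finite subsets. In particular, a finitely generated non-amenable group whose von Neumann algebra embeds in a free group factor has purely exponential growth for every finite generating set. The question for general property (T) factors remains open.
\end{abstract}

\section{Introduction}

\subsection{Earlier work on entropy and property (T)}

Voiculescu's free entropy theory studies a tracial von Neumann algebra $M$ through its microstates, the tuples of matrices whose moments approximate those of given elements of $M$ \cite{V3}. From this theory Jung \cite{Jung} and Hayes \cite{Hayes} extracted an invariant $h(M)\in\{-\infty\}\cup[0,\infty]$, the 1-bounded entropy. It is infinite for the free group factors. It is at most $0$ when $M$ is amenable, and when $M$ is a $\mathrm{II}_1$ factor that has a Cartan subalgebra, has property Gamma or is not prime. Finiteness of $h$ is Jung's strong 1-boundedness. The stronger condition $h\le 0$ is the one that passes to increasing unions, and its relative version underlies the solution of the Peterson--Thom conjecture \cite{HayesPT,BC,BoCo}.

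The study of Kazhdan groups from this point of view began with Voiculescu \cite{VT} and Ge and Shen \cite{GS}. They used the fact that $\mathrm{SL}_n(\mathbb Z)$, $n\geq3$, is generated by a chain of elements of infinite order, each commuting with the next. By \cite{Hayes}, such a chain gives $h\le0$. Jung and Shlyakhtenko \cite{JS} bounded the free entropy dimension of arbitrary property (T) algebras, and Shlyakhtenko \cite{Sh} obtained $h<\infty$ for finitely presented sofic groups with vanishing first $\ell^2$-Betti number.

Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK} then proved $h(M)<\infty$ for all property (T) factors, and raised the problem of whether $h(M)\le0$. They showed that a positive answer is equivalent to the strong 1-boundedness of all tracial von Neumann algebras with property (T). More recently, MacMahon extended the invariant to C$^*$-algebras \cite{Mac1} and applied it to representation growth, including for some lattices in the product of a real and a totally disconnected semisimple group \cite{Mac2}.

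Commutation cannot treat all lattices of higher rank. Consider a torsion-free cocompact lattice of $\mathrm{SL}_3(\mathbb R)$ made of units of a division algebra of degree three. Commutation is a transitive relation on its non-trivial elements, so a chain as above generates only an abelian subgroup. For such a lattice the best bound known to us is $h<\infty$.

\subsection{Contents of this paper}

We settle the problem of \cite{HJK} for all lattices of higher rank, cocompact or not, over all local fields, and for the cocompact lattices of exotic Euclidean buildings (Theorem \ref{lattices}). The same theorem covers arbitrary lattices in products. Property (T) is not used in its proof. Among lattices in connected semisimple Lie groups with finite centre and property (T), it leaves undecided only the case where the group is locally isomorphic, up to compact factors, to $\mathrm{Sp}(n,1)$ or $F_4^{-20}$.

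The method is to describe a representation by its matrix moments. Let $\pi$ be an $N$-dimensional matrix model of $\Gamma$, and let $E,F\subset\Gamma$ be finite. Take Gaussian matrices $A$ of size $p\times N$ and $B$ of size $N\times q$, where $p$ and $q$ are large multiples of $N/|E|$ and $N/|F|$. The rows of the matrices $A\pi(g)$, $g\in E$, then form an almost tight frame, and so do the columns of the matrices $\pi(g)B$, $g\in F$. If $S$ contains the identity, it follows that the $p\times q$ moments
\[A\,\pi(g)\,B,\qquad g\in ESF,\]
determine $\pi$ on $S$, up to conjugation and a small error. They consist of about $N^2|ESF|/(|E||F|)$ numbers. In higher rank this ratio can be made arbitrarily small, because two distant points have many approximate midpoints.

This feature of higher rank is known. It is visible in Knieper's volume asymptotics \cite{Kn}, and it has been exploited for the cost of group actions. Following work of Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}, Khezeli \cite{Kh} and Bevilacqua and Bowen \cite{BB}, Slutsky \cite{Sl} showed that a product set condition of the same type implies fixed price one. He verified it for groups of higher rank, for affine buildings and for products. The geometric statements of Section \ref{secprod} are close to his, and we include short proofs of the versions that we need. The new ingredient here is the passage from product sets to microstates, in Proposition \ref{cover} and Theorem \ref{main}.

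Section \ref{secpre} fixes the definitions and states the deterministic lemmas. Section \ref{secrand} contains the covering estimate obtained from random compressions, followed by the main theorems. The proofs are collected in Section \ref{secproofs}.

\section{Preliminaries}\label{secpre}

\subsection{Notation}

We write $\M_{a,b}$ for the complex $a\times b$ matrices, $\M_N=\M_{N,N}$, $\mathbb U(N)$ for the unitary group and $\tr=N^{-1}\Tr$. The operator norm is $\|\cdot\|$. Once $N$ is fixed, we set
\[\|T\|_2=\big(N^{-1}\Tr T^*T\big)^{1/2}\]
for matrices $T$ of \emph{every} size, and $\|(T_s)_s\|_2^2=\sum_s\|T_s\|_2^2$ for tuples. For $\Omega\subset\M_N^d$, the orbital covering number $\Cov_\varepsilon(\Omega)$ is the least cardinality of a set $\Xi\subset\M_N^d$ such that each $X\in\Omega$ satisfies $\|X-wX'w^*\|_2<\varepsilon$ for some $X'\in\Xi$ and $w\in\mathbb U(N)$.

Locally compact groups are assumed second countable. Haar measure is denoted by $\vol$, and is the counting measure on a discrete group. Recall that a group containing a lattice is unimodular.

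Given a countable group $\Gamma$ and a normalized 2-cocycle $\omega:\Gamma\times\Gamma\to\mathbb T$, the twisted group von Neumann algebra $L_\omega(\Gamma)$ is generated by unitaries $u_g$ with $u_gu_{g'}=\omega(g,g')u_{gg'}$. Its trace satisfies $\tau(u_g)=0$ for $g\ne e$. The case $\omega=1$ is $L(\Gamma)$.

\subsection{Microstates and 1-bounded entropy}

Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state. Let $x=(x_1,\dots,x_d)$ and $y$ be finite tuples of self-adjoint contractions in $M$. Consider the pairs $(X,Y)$ of tuples of self-adjoint $N\times N$ matrices of norm at most $2$ such that
\[|\tr w(X,Y)-\tau(w(x,y))|<\gamma\quad\text{for all monomials $w$ of degree at most $m$.}\]
We denote by $\Omega_N(x:y;m,\gamma)$ the set of their first components $X$.

\begin{defi}
The 1-bounded entropy of $M$ is $h(M)=\sup_x\sup_{\varepsilon>0}h_\varepsilon(x:M)$, where
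\[h_\varepsilon(x:M)=\inf_{y,m,\gamma}\ \limsup_{N\to\infty}\frac1{N^2}\log\Cov_\varepsilon\big(\Omega_N(x:y;m,\gamma)\big).\]
\end{defi}

We use three known facts. The first two are in \cite[Appendix A]{Hayes}; see also \cite[Section 2]{HJK} and \cite[Section 2 and Appendix]{HJK2}. The third combines \cite{HayesPT} with \cite{BC} or \cite{BoCo}, and is recorded in \cite{HJK2}.
\begin{enumerate}
\item[(F1)] The supremum over $x$ may be restricted to tuples taken from any set of self-adjoint contractions that generates $M$. If one finite tuple $x$ generates $M$, then $h(M)$ may be computed from this $x$ alone, with $y$ empty.
\item[(F2)] We have $h(M)\ge0$ if $M$ is Connes embeddable and $h(M)=-\infty$ otherwise. If $M$ is hyperfinite, then $h(M)=0$.
\item[(F3)] Every non-amenable von Neumann subalgebra $Q$ of a free group factor has $h(Q)>0$.
\end{enumerate}

For diffuse summands the next lemma follows from \cite[Proposition A.13]{Hayes}. We need it also when a summand is atomic.

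\begin{lem}\label{sum}
Let $M=M'\oplus M''$. If $h(M')\le0$ and $h(M'')\le0$ for the normalized restrictions of the trace, then $h(M)\le0$.
\end{lem}

\subsection{Recovering a tuple from its moments}

A unitary representation is determined up to equivalence by its compression to a cyclic subspace. This is the uniqueness part of Naimark's dilation theorem. The following lemma is the substitute, stable under small errors, that we shall use.

\begin{lem}\label{recover}
Let $X,X'\in\M_N^d$, $d\geq1$, be tuples of matrices of norm at most $2$, and put $X_0=X_0'=I$. Let $P,P'\in\M_{n_1,N}$ and $Q,Q'\in\M_{N,n_2}$ satisfy $P^*P=P'^*P'=QQ^*=Q'Q'^*=I$. If
\[\sum_{s=0}^d\|PX_sQ-P'X'_sQ'\|_2^2\le\beta^2,\]
then $\|X-wX'w^*\|_2\le7\sqrt d\,\beta$ for some $w\in\mathbb U(N)$.
\end{lem}

\subsection{Product sets}\label{secprod}

\begin{defi}
Let $G$ be a unimodular locally compact group. For a compact set $K\subset G$ put
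\[\kappa_G(K)=\inf_{E,F}\frac{\vol(EKF)}{\vol(E)\vol(F)},\]
where $E$ and $F$ range over compact sets of positive measure. We say that $G$ has small product sets if $\kappa_G(K)=0$ for every compact $K$.
\end{defi}

This property passes to lattices, whether or not they are cocompact.

\begin{lem}\label{transfer}
If $\Gamma$ is a lattice in $G$, then $\kappa_\Gamma(S)\le\vol(\Gamma\backslash G)\,\kappa_G(S)$ for every finite $S\subset\Gamma$.
\end{lem}

When the property fails, the growth of the group is very regular.

\begin{lem}\label{growth}
Suppose that $\kappa=\kappa_G(K_0)>0$. Let $K$ be a compact symmetric neighbourhood of the identity, some power of which contains $K_0$. Then there are $\lambda\ge0$ and $C\geq1$ such that
\[C^{-1}e^{\lambda r}\le\vol(K^r)\le Ce^{\lambda r}\qquad\text{for all } r\ge1 .\]
If $\vol(K^r)>1/\kappa$ for some $r$, then $\lambda>0$.
\end{lem}

We use two sources of small product sets.

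\begin{prop}\label{flats}
Let a unimodular group $G$ act continuously, properly and cocompactly by isometries on a proper metric space $\mathcal X$. Assume that any two points of $\mathcal X$ lie in an isometrically embedded closed Euclidean half-plane. Then $G$ has small product sets.
\end{prop}

\begin{prop}\label{products}
If $G_1$ and $G_2$ are unimodular and non-compact, then $G_1\times G_2$ has small product sets.
\end{prop}

\section{Random compressions and entropy}\label{secrand}

\subsection{A covering estimate in fixed dimension}

Fix integers $d,k,l,D\ge1$, a number $0<\eta\le1$, and complex coefficients $c^t_{isj}$, where $1\le i\le k$, $0\le s\le d$, $1\le j\le l$ and $1\le t\le D$. Let $\mathcal S_N$ be the set of tuples $X\in\M_N^d$ with all $\|X_s\|\le2$ for which there exist $U_1,\dots,U_k,V_1,\dots,V_l\in\mathbb U(N)$ and $Z_1,\dots,Z_D\in\M_N$ such that
\begin{equation}\label{orth}
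\sum_{i,i'}|\tr U_iU_{i'}^*|^2\le2k,\qquad\sum_{j,j'}|\tr V_j^*V_{j'}|^2\le2l,
\end{equation}
and, with $X_0=I$,
\begin{equation}\label{rel}
\frac1{kl}\sum_{i,j}\Big\|U_iX_sV_j-\sum_tc^t_{isj}Z_t\Big\|_2^2\le\eta^2\qquad(0\le s\le d).
\end{equation}
The matrices $U_i$, $V_j$ and $Z_t$ may depend on $X$. The coefficients may not.

\begin{prop}\label{cover}
Let $\varepsilon=100(d+1)\eta$. For every $N$,
\[\log\Cov_\varepsilon(\mathcal S_N)\le2D\Big\lceil\frac{2N}{k\eta^2}\Big\rceil\Big\lceil\frac{2N}{l\eta^2}\Big\rceil\log\frac5\eta .\]
\end{prop}

\subsection{An entropy inequality}

\begin{theo}\label{main}
Let $x_1,\dots,x_d$ be self-adjoint contractions in $(M,\tau)$, let $x_0=1$, and let $0<\eta\le1$. Let $(u_i)_{i\le k}$ and $(v_j)_{j\le l}$ be two families of unitaries of $M$, each orthonormal in $L^2(M,\tau)$. Let $\mathcal Z\subset M$ be a finite-dimensional subspace such that
\[\frac1{kl}\sum_{i,j}\operatorname{dist}_{L^2}(u_ix_sv_j,\mathcal Z)^2<\eta^2\qquad(0\le s\le d).\]
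Then, for $\varepsilon=100(d+1)\eta$,
\[h_\varepsilon(x:M)\le\frac8{\eta^4}\log\Big(\frac5\eta\Big)\,\frac{\dim\mathcal Z}{kl}.\]
\end{theo}

The constant does not depend on the two families or on $\mathcal Z$. We may therefore fix $\varepsilon$ first and then let $\dim\mathcal Z/(kl)$ tend to $0$.

\begin{cor}\label{groups}
If a countable group $\Gamma$ has small product sets, then $h(L_\omega(\Gamma))\le0$ for every 2-cocycle $\omega$.
\end{cor}

\begin{cor}\label{peg}
Let $\Gamma$ be an infinite finitely generated group with $h(L(\Gamma))>0$. Then $\Gamma$ has purely exponential growth: for every finite symmetric generating set $S\ni e$ there are $\lambda>0$ and $C\geq 1$ with
\[C^{-1}e^{\lambda r}\le|S^r|\le Ce^{\lambda r}\qquad\text{for all } r\ge1 .\]
This applies to every finitely generated non-amenable group such that $L(\Gamma)$ has a trace-preserving embedding in a free group factor.
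\end{cor}

\subsection{Entropy of lattices}

\begin{theo}\label{lattices}
Let $\Gamma$ be a lattice in a locally compact group $G$ of one of the following kinds.
\begin{enumerate}
\item $G$ is a connected semisimple Lie group with finite centre and real rank at least two. Or $G$ is a finite product $\prod_i\mathbf G_i(\mathbb K_i)$, where $\mathbf G_i$ is a connected semisimple group over a local field $\mathbb K_i$ and $\sum_i\operatorname{rank}_{\mathbb K_i}\mathbf G_i\ge2$.
\item $G$ acts continuously, properly and cocompactly by isometries on a locally finite Euclidean building of dimension at least two. The case $G=\Gamma$ is allowed.
\item $G=G_1\times G_2$ with $G_1$ and $G_2$ non-compact.
\end{enumerate}
Then $h(L_\omega(\Gamma))\le0$ for every 2-cocycle $\omega$. If $L(\Gamma)$ is Connes embeddable, for instance if $\Gamma$ is residually finite, then $h(L(\Gamma))=0$.
\end{theo}

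\begin{rem}\rm
The second case includes the Kazhdan groups that act properly and cocompactly on exotic $\widetilde A_2$-buildings. The third includes the irreducible lattices of $\mathrm{PSL}_2(\mathbb R)\times\mathrm{PSL}_2(\mathbb R)$, the Burger--Mozes groups \cite{BM} and the Kac--Moody lattices \cite{Re}. It requires neither finite generation nor soficity. By (F3), if $\Gamma$ is non-amenable and as in the theorem, then $L(\Gamma)$ has no trace-preserving embedding in a free group factor.
\end{rem}

\begin{rem}\rm
We do not answer the question of \cite{HJK} for all property (T) factors. Non-elementary hyperbolic groups have purely exponential growth \cite{Co}, so their balls give no saving. We obtain no vanishing statement for hyperbolic Kazhdan groups or for lattices of rank one.
\end{rem}

\subsection{Counting approximate representations}

Theorem \ref{lattices} concerns matrix models whose trace is close to the regular one. Character rigidity removes this restriction. Here a trace on $\Gamma$ is a conjugation-invariant positive definite function $\varphi$ with $\varphi(e)=1$, and $M_\varphi$ is the tracial von Neumann algebra generated by its GNS representation.

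\begin{theo}\label{count}
Let $\Gamma$ be a lattice in a connected simple Lie group with trivial centre and real rank at least two, and let $S$ be a finite generating set.
\begin{enumerate}
\item For every trace $\varphi$ on $\Gamma$, we have $h(M_\varphi)\le0$.
\item For every $\varepsilon>0$ there are $\delta>0$ and a finite set $\mathcal R$ of words in $S$, trivial in $\Gamma$, such that for all large $N$
\[\Cov_\varepsilon\Big(\big\{U\in\mathbb U(N)^S:\ \|r(U)-I\|_2\le\delta\ \text{ for all }r\in\mathcal R\big\}\Big)\le e^{\varepsilon N^2}.\]
\end{enumerate}
\end{theo}

The use of character rigidity to pass from the regular trace to all traces is as in \cite{Mac2}.

\section{Proofs}\label{secproofs}

\subsection{Proof of Lemma \ref{sum}}

Let $f$ be the unit of $M'$, with $0<\tau(f)<1$. By (F1) it suffices to treat $x=(f,x',x'')$, where $x'$ and $x''$ are tuples of self-adjoint contractions in $M'$ and $M''$. Fix $\varepsilon,\alpha>0$. Choose $y',y'',m,\gamma$ such that, for all large $n$, the microstate spaces
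\[\Omega'_n=\Omega_n(x':y';m,\gamma),\qquad\Omega''_n=\Omega_n(x'':y'';m,\gamma)\]
of $M'$ and $M''$ both have $\Cov_\varepsilon\le e^{\alpha n^2}$.

Consider a microstate $(H,X',X'',Y',Y'')$ for $(f,x',x'',y',y'')$, of degree $\max(m,6)$ and tolerance $\gamma'$. Below, $o(1)$ refers to $\gamma'\to0$ and is uniform in $N$ and in the microstate. Since $\|H^2-H\|_2=o(1)$, the spectral projection $\Pi$ of $H$ for $[1/2,2]$ satisfies $\|H-\Pi\|_2=o(1)$. Its rank is $n=(\tau(f)+o(1))N$. The tuples $X',Y'$ are within $o(1)$ of their compressions by $\Pi$, and $X'',Y''$ are within $o(1)$ of their compressions by $I-\Pi$.

Compression does not increase the operator norm. Hence, for small $\gamma'$, the tuple $(H,X',X'')$ is within $\varepsilon$ of a conjugate of
\[(I_n\oplus0,\ \widetilde X'\oplus0,\ 0\oplus\widetilde X''),\qquad\widetilde X'\in\Omega'_n,\quad\widetilde X''\in\Omega''_{N-n}.\]
Summing over $n$, we obtain for large $N$
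\[\Cov_{3\varepsilon}\big(\Omega_N(x:y',y'';\max(m,6),\gamma')\big)\le(N+1)e^{\alpha N^2}.\]
Since $\alpha$ and $\varepsilon$ are arbitrary, $h(M)\le0$. \QED

\subsection{Proof of Lemma \ref{recover}}

The $N\times N$ matrices $a=P^*P'$ and $b=Q'Q^*$ are contractions, and
\[X_s-aX_s'b=P^*(PX_sQ-P'X_s'Q')Q^*.\]
Therefore $\sum_{s=0}^d\|X_s-aX'_sb\|_2^2\le\beta^2$. In particular $\|I-ab\|_2\le\beta$.

Write $a=|a^*|w$ with $w$ unitary. Let $(\xi_n)$ be an orthonormal basis of eigenvectors of $|a^*|$, with eigenvalues $\theta_n\in[0,1]$. Since $|\langle\xi_n,ab\,\xi_n\rangle|\le\|a^*\xi_n\|=\theta_n$, we have
\[1-\theta_n\le|\langle\xi_n,(I-ab)\xi_n\rangle| .\]
Squaring and summing gives $\|a-w\|_2\le\beta$. It follows that
\[\|b-w^*\|_2=\|wb-I\|_2\le\|(w-a)b\|_2+\|ab-I\|_2\le2\beta .\]
For each $s\geq 1$ we deduce
\[\|aX'_sb-wX'_sw^*\|_2\le\|(a-w)X'_sb\|_2+\|wX_s'(b-w^*)\|_2\le6\beta .\]
Thus $\|X-wX'w^*\|_2\le\beta+6\sqrt d\,\beta\le7\sqrt d\,\beta$. \QED

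\subsection{Proof of Lemma \ref{transfer}}

Let $\mathcal D$ be a Borel set with $G=\bigsqcup_{g\in\Gamma}g\mathcal D$, and let $E,F\subset G$ be compact of positive measure. For $x,y\in\mathcal D$ consider the finite sets
\[E_x=\Gamma\cap xE,\qquad F_y=\Gamma\cap Fy^{-1}.\]
Unfolding the integrals and using unimodularity, we get
\[\int_{\mathcal D}|E_x|\,dx=\vol(E^{-1})=\vol(E),\qquad\int_{\mathcal D}|F_y|\,dy=\vol(F).\]
Moreover $E_xSF_y\subset\Gamma\cap(xESF)y^{-1}$, so that for each $x$
\[\int_{\mathcal D}|E_xSF_y|\,dy\le\vol(xESF)=\vol(ESF).\]
The inequality $\kappa_\Gamma(S)|E_x||F_y|\le|E_xSF_y|$ holds for all $x$ and $y$, including when one of the sets is empty. Integrating it over $\mathcal D\times\mathcal D$ gives
\[\kappa_\Gamma(S)\vol(E)\vol(F)\le\vol(\mathcal D)\vol(ESF).\]
It remains to take the infimum over $E$ and $F$. \QED

\subsection{Proof of Lemma \ref{growth}}

Put $v(r)=\vol(K^r)$ and let $K_0\subset K^a$. The compact set $K^2$ is covered by a finite number $C_1$ of right translates of $K$. Hence $v(r+1)\le C_1v(r)$ for $r\ge1$, and
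\begin{equation}\label{super}
\kappa\,v(r)v(s)\le\vol(K^rK_0K^s)\le v(r+s+a)\le C_1^a\,v(r+s).
\end{equation}

For the reverse inequality, let $g=g_1g_2$ with $g_1\in K^r$ and $g_2\in K^s$. Every $z\in g_1K$ satisfies $z\in K^{r+1}$ and $z^{-1}g\in K^{s+1}$. So $\mathbf 1_{K^{r+1}}*\mathbf 1_{K^{s+1}}\ge v(1)$ on $K^{r+s}$, and integration gives
\[v(1)v(r+s)\le v(r+1)v(s+1)\le C_1^2\,v(r)v(s).\]

Thus $f=\log v$ satisfies $|f(r+s)-f(r)-f(s)|\le C_2$. Apply Fekete's lemma to the subadditive sequence $f+C_2$ and to the superadditive sequence $f-C_2$. It shows that $\lambda=\lim f(r)/r$ exists and that $|f(r)-\lambda r|\le C_2$. Since $v$ is non-decreasing, $\lambda\ge0$.

Finally, suppose that $\kappa v(r_0)>1$. By (\ref{super}), $v(2r+a)\ge\kappa v(r_0)\,v(r)$ for all $r\ge r_0$. So $v$ is unbounded and $\lambda>0$. \QED

\subsection{Proof of Proposition \ref{flats}}

Denote the distance by $\rho$. Fix $o\in\mathcal X$ and $c>0$ such that every point is within $c$ of the orbit $Go$. The sets $\Ball_R=\{g:\rho(o,go)\le R\}$, $R>0$, are compact neighbourhoods of the identity, and $\Ball_R\Ball_{R'}\subset\Ball_{R+R'}$. Put $v(R)=\vol(\Ball_R)$.

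We first show that for each $b>0$ there is $C_b$ such that
\begin{equation}\label{shift}
v(R+b)\le C_b\,v(R)\qquad(R\ge c+1).
\end{equation}
Let $g\in\Ball_{R+b}$. On a segment from $o$ to $go$, choose a point $z$ with $\rho(o,z)\le R-c-1$ and $\rho(z,go)\le b+c+1$. Choose $g_1$ with $\rho(g_1o,z)\le c$. Then $g_1\in\Ball_{R-1}$ and $g_1^{-1}g\in\Ball_{b+2c+1}$. The latter ball is covered by a finite number $C_b$ of right translates of $\Ball_1$. Hence $\Ball_{R+b}$ is covered by $C_b$ right translates of $\Ball_R$, which proves (\ref{shift}).

Next we count approximate midpoints. Let $g\in\Ball_{2R}$, and take a half-plane containing $o$ and $go$. It contains a unit speed ray $(z_t)_{t\ge0}$ that starts at the midpoint of these two points and is perpendicular to the segment joining them. (If $go=o$, take any ray from $o$.) For $t\le\sqrt R$,
\[\rho(o,z_t)=\rho(z_t,go)\le\sqrt{R^2+R}\le R+1 .\]
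For each multiple $t$ of $2c+3$ in $[0,\sqrt R]$, choose $g_t$ with $\rho(g_to,z_t)\le c$. The points $g_to$ are at mutual distance at least $3$, so the sets $g_t\Ball_1$ are disjoint. If $g'$ lies in one of them, then both $g'$ and $g'^{-1}g$ belong to $\Ball_{R+c+2}$. Consequently
\[\mathbf 1_{\Ball_{R+c+2}}*\mathbf 1_{\Ball_{R+c+2}}(g)\ge\frac{v(1)\sqrt R}{2c+3}\qquad(g\in\Ball_{2R}).\]
Integration over $g$ yields
\begin{equation}\label{mid}
v(2R)\le\frac{2c+3}{v(1)\sqrt R}\;v(R+c+2)^2 .
\end{equation}

A compact set $K$ lies in some $\Ball_{2a}$. By (\ref{mid}) and (\ref{shift}), there is $C$ such that for all large $R$
\[\vol(\Ball_RK\Ball_R)\le v(2R+2a)\le\frac C{\sqrt R}\,v(R)^2 .\]
Hence $\kappa_G(K)=0$. \QED

\subsection{Proof of Proposition \ref{products}}

Let $K\subset G_1\times G_2$ be compact. It lies in a product $K_1\times K_2$ of compact sets. Taking product sets for $E$ and $F$ shows that
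\[\kappa_{G_1\times G_2}(K)\le\kappa_{G_1}(K_1)\,\kappa_{G_2}(K_2).\]
This concludes the proof if one of the factors has small product sets.

Assume that neither does. The function $\kappa_{G_i}$ is non-decreasing and $G_i$ has infinite measure. So we can enlarge $K_i$ to a compact symmetric neighbourhood of the identity with $\kappa_{G_i}(K_i)\vol(K_i)>1$. By Lemma \ref{growth}, $v_i(r)=\vol(K_i^r)$ is bounded above and below by constant multiples of $e^{\lambda_ir}$, with $\lambda_i>0$. For large $R$ define the compact set
\[E_R=\bigcup\big\{K_1^r\times K_2^s:\ r,s\ge1,\ \lambda_1r+\lambda_2s\le R\big\}.\]
For each $r\le R/\lambda_1$ only the largest admissible $s$ matters. Therefore $\vol(E_R)\le CRe^R$.

For a lower bound, fix an integer $n$ such that $v_1(r+n)\ge2v_1(r)$ for all $r\ge1$. For $2\le j\le R/(2n\lambda_1)$ put $s_j=\lfloor(R-\lambda_1jn)/\lambda_2\rfloor$, which is at least $1$ when $R$ is large. The sets
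\[\big(K_1^{jn}\setminus K_1^{(j-1)n}\big)\times K_2^{s_j}\]
are disjoint subsets of $E_R$. Each has measure at least $\frac12v_1(jn)v_2(s_j)\ge ce^R$. Hence $\vol(E_R)\ge c'Re^R$ for large $R$, where $c,c'>0$ do not depend on $R$.

Since $E_RKE_R\subset E_{2R+\lambda_1+\lambda_2}$, we conclude that
\[\frac{\vol(E_RKE_R)}{\vol(E_R)^2}=O\Big(\frac{Re^{2R}}{R^2e^{2R}}\Big)\longrightarrow0 .\]
\QED

\subsection{Proof of Proposition \ref{cover}}

Put
\[p=\Big\lceil\frac{2N}{k\eta^2}\Big\rceil,\qquad q=\Big\lceil\frac{2N}{l\eta^2}\Big\rceil,\qquad\sigma=\sqrt{d+1}.\]
We view an element of $\M_{kp,lq}$ as a $k\times l$ array of $p\times q$ blocks. Let $\mathcal V$ be the space of tuples $(T_0,\dots,T_d)\in\M_{kp,lq}^{d+1}$ whose blocks have the form
\begin{equation}\label{defV}
(T_s)_{ij}=\sum_{t=1}^Dc^t_{isj}\,\zeta_t\qquad\text{for some }\zeta_1,\dots,\zeta_D\in\M_{p,q}.
\end{equation}
This linear space depends only on the fixed data, and $\dim_{\mathbb C}\mathcal V\le Dpq$. We shall show that every $X\in\mathcal S_N$ has an isometric copy close to $\mathcal V$.

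\medskip\noindent\emph{Step 1: two random frames.}
Fix $X\in\mathcal S_N$ and corresponding matrices $U_i,V_j,Z_t$. Let $A\in\M_{p,N}$ and $B\in\M_{N,q}$ be independent, with independent circular complex Gaussian entries of variances $1/(kp)$ and $1/(lq)$ respectively. Then $\E A^*A=I/k$ and $\E BB^*=I/l$. Define
\[\Phi=\begin{pmatrix}AU_1\\ \vdots\\ AU_k\end{pmatrix}\in\M_{kp,N},\qquad\Psi=\begin{pmatrix}V_1B&\cdots&V_lB\end{pmatrix}\in\M_{N,lq}.\]
We have $\E\Phi^*\Phi=\E\Psi\Psi^*=I$.

Let $W=A^*A-I/k$. Wick's formula gives $\E\,W_{ab}W_{a'b'}=\delta_{ab'}\delta_{ba'}/(k^2p)$. Hence $\E\,WYW=(k^2p)^{-1}\Tr(Y)\,I$ for any fixed $Y\in\M_N$. Since $\Phi^*\Phi-I=\sum_iU_i^*WU_i$, condition (\ref{orth}) yields
\begin{align*}
\E\|\Phi^*\Phi-I\|_2^2&=\sum_{i,i'}\E\tr\big(U_i^*WU_iU_{i'}^*WU_{i'}\big)\\
&=\frac N{k^2p}\sum_{i,i'}|\tr U_iU_{i'}^*|^2\le\frac{2N}{kp}\le\eta^2 .
\end{align*}
The same computation for $\Psi^*$ gives $\E\|\Psi\Psi^*-I\|_2^2\le\eta^2$. As $|\theta-1|\le|\theta^2-1|$ for $\theta\ge0$, we obtain
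\begin{equation}\label{frame}
\E\big\||\Phi|-I\big\|_2^2\le\eta^2,\qquad\E\big\||\Psi^*|-I\big\|_2^2\le\eta^2 .
\end{equation}
Because $kp\ge N$ and $lq\ge N$, there are polar decompositions $\Phi=P|\Phi|$ and $\Psi=|\Psi^*|Q$ with $P^*P=QQ^*=I$.

\medskip\noindent\emph{Step 2: the moments are close to $\mathcal V$.}
Let $T\in\mathcal V$ be given by (\ref{defV}) with $\zeta_t=AZ_tB$. The $(i,j)$ block of $\Phi X_s\Psi-T_s$ is $AR_{isj}B$, where
\[R_{isj}=U_iX_sV_j-\sum_tc^t_{isj}Z_t .\]
For fixed $R\in\M_N$ we have $\E\|ARB\|_2^2=\|R\|_2^2/(kl)$. So (\ref{rel}) gives
\begin{equation}\label{close}
\E\|\Phi X_s\Psi-T_s\|_2^2\le\eta^2 .
\end{equation}
From the identity $\Phi X_s\Psi-PX_sQ=P(|\Phi|-I)X_s\Psi+PX_s(|\Psi^*|-I)Q$ we get
\[\|PX_sQ-T_s\|_2\le\Delta_s:=\big\|(|\Phi|-I)X_s\Psi\big\|_2+2\big\||\Psi^*|-I\big\|_2+\|\Phi X_s\Psi-T_s\|_2 .\]
To bound the first term, we integrate over $B$ and use $\E\Psi\Psi^*=I$:
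\[\E\big\|(|\Phi|-I)X_s\Psi\big\|_2^2=\E\big\|(|\Phi|-I)X_s\big\|_2^2\le4\eta^2 .\]
With (\ref{frame}), (\ref{close}) and Minkowski's inequality, this shows that $\E\Delta_s^2\le25\eta^2$. Hence some realization of $(A,B)$ has $\sum_{s=0}^d\Delta_s^2\le25\sigma^2\eta^2$.

We fix such a realization for each $X\in\mathcal S_N$, and set
\[\mathcal G(X)=(PX_sQ)_{0\le s\le d}.\]
Then $\operatorname{dist}(\mathcal G(X),\mathcal V)\le5\sigma\eta$ and $\|\mathcal G(X)\|_2\le2\sigma$.

\medskip\noindent\emph{Step 3: counting.}
The orthogonal projection of $\mathcal G(X)$ onto $\mathcal V$ lies in the ball of radius $2\sigma$ of $\mathcal V$. By comparison of volumes, this ball has a $\sigma\eta$-net with at most
\[(1+4/\eta)^{2Dpq}\le(5/\eta)^{2Dpq}\]
points. Assign to each $X$ a point of the net within $6\sigma\eta$ of $\mathcal G(X)$. If $X$ and $X'$ receive the same point, then $\|\mathcal G(X)-\mathcal G(X')\|_2\le12\sigma\eta$. Lemma \ref{recover} then provides a unitary $w$ with
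\[\|X-wX'w^*\|_2\le84\sqrt{d(d+1)}\,\eta<\varepsilon .\]
Keeping one tuple for each point of the net that is used, we obtain $\Cov_\varepsilon(\mathcal S_N)\le(5/\eta)^{2Dpq}$. \QED

\subsection{Proof of Theorem \ref{main}}

The hypothesis for $s=0$ shows that $\mathcal Z\neq0$. Choose a basis $z_1,\dots,z_D$ of $\mathcal Z$ consisting of contractions, and write the orthogonal projection of $u_ix_sv_j$ onto $\mathcal Z$ as $\sum_tc^t_{isj}z_t$. These coefficients and $\eta$ define the sets $\mathcal S_N$. Let $y$ be the tuple of real and imaginary parts of all the $u_i$, $v_j$ and $z_t$. We claim that there is $\gamma>0$ such that
\begin{equation}\label{incl}
\Omega_N(x:y;6,\gamma)\subset\mathcal S_N\qquad\text{for all }N.
\end{equation}

A microstate for $(x,y)$ gives matrices $X_s,U_i^0,V_j^0,Z_t$ of norm at most $4$. The left-hand sides of (\ref{orth}) and (\ref{rel}), computed with $U^0_i$ and $V^0_j$, are fixed continuous functions of the moments of degree at most $6$. At the moments of $(x,y)$ their values are $k$, $l$, and numbers strictly smaller than $\eta^2$.

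Let $U_i$ be a unitary in a polar decomposition of $U_i^0$. Then
\[\|U_i-U_i^0\|_2\le\|(U_i^0)^*U_i^0-I\|_2=O(\sqrt\gamma),\]
and the same holds for the unitaries $V_j$ obtained from $V_j^0$. All operator norms are bounded, so replacing $U_i^0,V_j^0$ by $U_i,V_j$ changes those left-hand sides by $O(\sqrt\gamma)$, uniformly in $N$. This proves (\ref{incl}).

Proposition \ref{cover} now gives
\[h_\varepsilon(x:M)\le\limsup_{N\to\infty}\frac1{N^2}\log\Cov_\varepsilon(\mathcal S_N)\le\frac{8D}{kl\eta^4}\log\frac5\eta .\]
\QED

\subsection{Proof of Corollaries \ref{groups} and \ref{peg}}

Let $S\subset\Gamma$ be finite and symmetric, with $e\in S$. Let $x$ be the tuple of real and imaginary parts of the $u_g$, $g\in S$, so that $d=2|S|$. For non-empty finite sets $E$ and $F$, the families $(u_g)_{g\in E}$ and $(u_g)_{g\in F}$ are orthonormal. All the products $u_gx_su_{g'}$, with $g\in E$, $g'\in F$ and $0\le s\le d$, belong to
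\[\mathcal Z=\operatorname{span}\{u_g:\ g\in ESF\}.\]
Apply Theorem \ref{main} and take the infimum over $E$ and $F$. For $0<\varepsilon\le1$ and $\eta=\varepsilon/(100(d+1))$, we obtain
\[h_\varepsilon\big(x:L_\omega(\Gamma)\big)\le\frac8{\eta^4}\log\Big(\frac5\eta\Big)\,\kappa_\Gamma(S).\]
If $\Gamma$ has small product sets, the right-hand side is $0$ for all $S$ and $\varepsilon$. Corollary \ref{groups} follows from (F1).

Now let $\Gamma$ be infinite and finitely generated, with $h(L(\Gamma))>0$. By Corollary \ref{groups}, some finite set $K_0$ has $\kappa_\Gamma(K_0)>0$. If $S\ni e$ is a finite symmetric generating set, then a power of $S$ contains $K_0$, and $|S^r|\to\infty$. Lemma \ref{growth} gives the growth estimate. The last assertion of Corollary \ref{peg} follows from (F3), since $L(\Gamma)$ is non-amenable when $\Gamma$ is. \QED

\subsection{Proof of Theorem \ref{lattices}}

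The group $G$ is unimodular because it has a lattice.

In the first case, $G$ acts properly and cocompactly on its symmetric space, or on the product of the symmetric spaces and Bruhat--Tits buildings of its factors \cite{BH,Tits}. Any two points of this space lie in a flat whose dimension is the total rank. In the second case, any two points of the building lie in an apartment. In both cases they lie in a Euclidean plane, so Proposition \ref{flats} applies. In the third case, $G_1$ and $G_2$ are unimodular and Proposition \ref{products} applies.

Thus $G$ has small product sets, and so does $\Gamma$ by Lemma \ref{transfer}. Corollary \ref{groups} gives $h(L_\omega(\Gamma))\le0$. The final assertion follows from (F2). \QED

\subsection{Proof of Theorem \ref{count}}

We use two published results. Every extreme trace of $\Gamma$ is either $\delta_e$ or the normalized character of a finite-dimensional irreducible representation. This is Peterson's character rigidity theorem; see \cite[Theorem C]{BoHo}. Also, a Kazhdan group has finitely many irreducible unitary representations in each finite dimension \cite{Wang}.

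So $\Gamma$ has countably many extreme traces, and by Choquet's theorem every trace $\varphi$ is a countable convex combination of them. Distinct extreme traces have disjoint GNS representations. Therefore $M_\varphi$ is the direct sum of $L(\Gamma)$ and of a sum of matrix algebras, where either part may be absent. The first assertion follows from Theorem \ref{lattices}, (F2) and Lemma \ref{sum}.

For the second assertion, let $\mathcal T$ be the space of traces on the free group over $S$, which is compact for pointwise convergence. A tuple $U\in\mathbb U(N)^S$ defines $\varphi_U\in\mathcal T$ by $\varphi_U(r)=\tr r(U)$. We identify $U$ with the tuple of its real and imaginary parts; this preserves $\|\cdot\|_2$-distances. The traces of $\Gamma$ form the closed subset $\mathcal T_\Gamma$ of those $\varphi$ with $\varphi(r)=1$ for every word $r$ that is trivial in $\Gamma$.

By the first assertion and the second part of (F1), each $\varphi\in\mathcal T_\Gamma$ has an open neighbourhood $\mathcal O_\varphi\subset\mathcal T$ such that, for all large $N$,
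\[\Cov_\varepsilon\big(\{U:\varphi_U\in\mathcal O_\varphi\}\big)\le e^{\varepsilon N^2/2}.\]
A finite number $n$ of these neighbourhoods cover $\mathcal T_\Gamma$. The compact sets
\[\mathcal T(\mathcal R,\delta)=\{\varphi\in\mathcal T:\ 2-2\operatorname{Re}\varphi(r)\le\delta^2\ \text{ for all }r\in\mathcal R\}\]
form a downward directed family with intersection $\mathcal T_\Gamma$. So one of them is contained in the union of the $n$ neighbourhoods. Since $\|r(U)-I\|_2^2=2-2\operatorname{Re}\varphi_U(r)$, the covering number in the statement is at most $n\,e^{\varepsilon N^2/2}\le e^{\varepsilon N^2}$ for large $N$. \QED

\end{document}
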